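# The Capacity of Support Recovery in the Phase Retrieval Model: Optimal Measurements and Sublinear-Time Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many noisy phaseless measurements are needed to locate the $k$ non-zero entries of a vector in $\mathbb C^p$ when the measurement matrix can be chosen freely under a power constraint. For every growing sparsity $k=o(p)$, every signal-to-noise ratio (SNR), and every finite-variance law of the non-zero entries, the threshold for recovering all but an arbitrarily small fraction of the support is $k\log(p/k)/C$, where $C$ is given by a single-letter variational formula. For equal entries, $C$ is the capacity of the observation channel when its input is restricted to mixtures of infinitely divisible laws. The threshold is attained with decoding time $O(k\log(p/k))$, and these results extend to general memoryless observation channels. In phase retrieval with $k\le p^\theta$, $\theta<1$, and entries of comparable magnitude, exact recovery has the same threshold and is also possible in sublinear time. For Gaussian noise and equal entries, we show that at every SNR the best non-adaptive matrix is strictly better than a Gaussian matrix and strictly worse than adaptive measurements.

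## I. Introduction

Many sensors record the intensity of a wave but not its phase. A measurement of a signal $\beta\in\mathbb C^p$ then has the form $Y=|\langle x,\beta\rangle|^2+Z$, where $x$ is a measurement vector and $Z$ is noise. Inferring $\beta$ from such data is known as *phase retrieval*. When $\beta$ has only $k\ll p$ non-zero entries, the basic questions are how many measurements are needed to find them, and whether a fast algorithm can manage with that number.

### A. Sparse Phase Retrieval

With i.i.d. Gaussian measurement vectors, stable recovery is possible from a number of measurements that is nearly linear in $k$ [2]. The known polynomial-time guarantees for general signals need about $k^2\log p$ measurements [3]. At low SNR, a quadratic dependence on $k$ is unavoidable under a variant of the planted clique conjecture [4].

Designed measurements avoid this barrier. In the absence of noise, $O(k)$ of them suffice [5], and $O(k\log(p/k))$ suffice under bounded noise [6]. For random noise and entries from a finite set, PhaseCode [7] recovers most of the support using either $O(k\log p)$ measurements and $O(p\log p)$ time, or $O(k\log^3p)$ of both. Sublinear-time algorithms for approximately sparse signals are given in [8]. These results concern the order of growth, and do not identify the best constant at a given noise level.

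### B. Support Recovery

Constants have mainly been studied for i.i.d. matrices [9], [10]. The closest work to ours is that of Truong and Scarlett [1], who gave achievability and converse bounds for approximate support recovery in phase retrieval with a Gaussian matrix. Their bounds separate at low SNR. Their achievability result uses exhaustive search, and for Gaussian entries it requires $\log k=o(\log p)$. They left open exact recovery, sharp bounds at low SNR, general sublinear sparsity, non-Gaussian matrices, and efficient decoding near the fundamental limit. Even for linear measurements, message passing falls short of that limit at sublinear sparsity (see the discussion in [11]).

We build on several known ideas. Jin, Kim, and Rao [12] viewed support recovery as multiple-access communication, a view that also underlies unsourced random access [13] and coded compressed sensing [14]. Our decoder combines concatenation [15] with a minimum empirical entropy rule [16]. The exact recovery stage uses phase-shifting interferometry, hashing with majority votes [17], and a shallow tree search as in [18].

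### C. Contributions

We treat the questions above for the problem in which the matrix is part of the design.

- We prove a coding theorem for support recovery through a general memoryless channel (Theorem 1). The converse applies to every power-constrained matrix, and the matching decoder runs in time $O(k\log(p/k))$.
- In phase retrieval, we show that exact recovery needs no more measurements to first order (Theorem 2).
- We identify the limit as a capacity over infinitely divisible inputs (Corollary 3). We show that it lies strictly between the rates of Gaussian matrices and of adaptive measurements (Theorem 4). Its ratio to the Gaussian rate is unbounded at low SNR.

We do not give an efficient algorithm for i.i.d. Gaussian matrices. Our converse shows that the error probability does not vanish, rather than that it tends to one. The constants in our running times grow rapidly as the rate approaches capacity.

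### D. Notation

Logarithms are natural, $[p]=\{1,\dots,p\}$, and $L=\log(p/k)$. We write $\mathsf D(\cdot\|\cdot)$ for relative entropy, $H$ for entropy, and $h$ for differential entropy. The total mass of a measure $\mu$ is $|\mu|$, and $\delta_x$ is the unit mass at $x$. Running times count operations on real numbers and on words of $O(\log p)$ bits, with random access to the stored design.

### E. Structure of the Paper

Section II states the model and the results, and Section III collects auxiliary lemmas. Sections IV and V prove Theorems 1 and 2, and Section VI concludes. The remaining proofs are in the appendices.

## II. Problem Setup and Main Results

### A. Model and Assumptions

Throughout, $k\to\infty$ and $k=o(p)$. The support $S$ is uniform on the $k$-subsets of $[p]$. The entries $\beta_j$, $j\in S$, are i.i.d. copies of a variable $b$ with a fixed law $\Pi$ on $\mathbb C\setminus\{0\}$, and $\mathbb E|b|^2<\infty$. The other entries are zero.

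A deterministic matrix $X\in\mathbb C^{n\times p}$ produces $U_i=\sum_jX_{ij}\beta_j$. The observations $Y_i\in\mathbb R^d$ are conditionally independent with laws $W_{U_i}$. For a fixed $P>0$, we impose the power constraint
$$\frac1n\sum_{i=1}^n\mathbb E|U_i|^2\le P. \tag{1}$$
If $\mathbb Eb=0$, this is a bound on the Frobenius norm of $X$. In the normalization of [1], $P$ corresponds to $\mathbb E\|\beta\|_2^2$.

We call the channel *regular* if the following hold:

- The map $u\mapsto W_u(E)$ is continuous for every Borel set $E$.
- For some probability measure $M$, the function $\mathsf D(W_u\|M)$ is finite, continuous in $u$, and $o(|u|^2)$ as $|u|\to\infty$.

The *phase retrieval channel* is
$$Y=|U|^2+Z, \tag{2}$$
where $Z$ has a density with finite variance and finite differential entropy. This includes all log-concave noise. The channel is regular, as one sees by taking $M$ to be a Cauchy law. Linear observations in Gaussian noise, their signs, and Poisson counts with mean $|U|^2$ are also regular.

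A decoder outputs a set $\hat S$. For $\alpha\in[0,1)$, its error probability is
$$\mathsf P_{\rm e}(\alpha)=\mathbb P\big[\max\{|S\setminus\hat S|,|\hat S\setminus S|\}>\alpha k\big].$$
Exact recovery is the case $\alpha=0$.

### B. Overview of Main Results

**General setting.** An *ensemble* consists of a random variable $Q$ with finitely many values and, for each value $q$, a finitely supported finite measure $\nu_q$ on $\mathbb C$. One should think of $Q$ as the type of a row, and of $\nu_q$ as $k$ times the empirical law of its entries.

For a measure $\mu\le\Pi$, let $U_\mu$ be the sum of $xb$ over the points $(x,b)$ of a Poisson process with intensity $\nu_Q\otimes\mu$. Take $U_\mu$ and $U_{\Pi-\mu}$ conditionally independent given $Q$. Set $U=U_\mu+U_{\Pi-\mu}$ and $Y\sim W_U$, and define
$$I(\mu)=I(U;Y\mid U_{\Pi-\mu},Q).$$
This is the information that one measurement carries about a subpopulation $\mu$ of the non-zero entries once the others are known. The *power* of the ensemble is $\mathbb E|U|^2$. Define
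$$\Delta(R)=\sup\ \inf_{\mu\le\Pi}\big[I(\mu)-R|\mu|\big],\qquad C=\sup\{R\ge0:\Delta(R)=0\}, \tag{3}$$
where the first supremum is over ensembles of power at most $P$. The function $\Delta$ is non-increasing, and $\mu=0$ shows that $\Delta\le0$.

**Theorem 1.** *Let the channel be regular.*

*(i) If $0<R<C$, then for every $\alpha\in(0,1)$ there are matrices satisfying (1) with $n\le kL/R$, and a decoder using $O(kL)$ operations, such that $\mathsf P_{\rm e}(\alpha)\to0$.*

*(ii) If $R>C$, then there is an $\alpha\in(0,1)$ such that $\liminf\mathsf P_{\rm e}(\alpha)>0$ for all matrices satisfying (1) with $n\le kL/R$ and all decoders.*

*Proof.* See Section IV.

**Exact recovery.** Under (2), doubling the energy of a strong pulse multiplies the evidence it provides by more than two. A small share of the power can therefore remove the remaining errors.

**Theorem 2.** *Consider the channel (2). Suppose that $0<b_{\min}\le|b|\le b_{\max}<\infty$ almost surely, and that $k\le p^\theta$ for some $\theta<1$. For all $0<R<C$ and $\gamma>0$, there are matrices satisfying (1) with $n\le kL/R$, and a decoder using $O(kp^\gamma)$ operations, such that $\mathsf P_{\rm e}(0)\to0$.*

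*Proof.* See Section V.

Together with Theorem 1(ii), this shows that $kL/C$ is the threshold for exact recovery.

**Discrete setting.** The formula (3) simplifies when $\Pi$ is uniform on the $r$-th roots of unity. The case $r=1$ is the equal-entry model of [1].

**Corollary 3.** *For such $\Pi$ and any regular channel,*
$$C=\sup I(U;Y\mid Q). \tag{4}$$
*Here $Q$ takes finitely many values, $\mathbb E|U|^2\le P$, and each conditional law of $U$ is infinitely divisible and invariant under multiplication by $r$-th roots of unity. Moreover, fix $\alpha\in(0,1)$ and require $n\le(1-\alpha)kL/R$. Then $\mathsf P_{\rm e}(\alpha)\to0$ is achievable in time $O(kL)$ if $R<C$, and is impossible if $R>C$.*

*Proof.* See Appendix B.

Infinite divisibility arises because a row that is fixed in advance meets a random set of non-zero entries. For linear measurements in Gaussian noise this restriction costs nothing, since the optimal input is Gaussian. For phase retrieval it has a cost.

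Let $C_{\rm G}=I(U;Y)$ for $U\sim\mathcal{CN}(0,P)$, and let $C_{\rm Sh}=\sup\{I(U;Y):\mathbb E|U|^2\le P\}$ be the Shannon capacity.

**Theorem 4.** *Consider (2) with $Z\sim\mathcal N(0,\sigma^2)$, and let $\Pi$ be as in Corollary 3.*

*(i) An i.i.d. circular Gaussian matrix of power $P$ needs $n\ge(1-\alpha-o(1))kL/C_{\rm G}$ to achieve $\mathsf P_{\rm e}(\alpha)\to0$. With two adaptive rounds, $n\le kL/R$ suffices for all $R<C_{\rm Sh}$ and $\alpha>0$.*

*(ii) For every $P>0$, we have $C_{\rm G}<C<C_{\rm Sh}$.*

*(iii) As $P\to\infty$, all three quantities equal $\log P+1-h(Z)+o(1)$. As $P\to0$,*
$$C=(1+o(1))\frac P\sigma\sqrt{\tfrac12\log\tfrac1P},\qquad\text{whereas}\qquad C_{\rm G}\le\frac{P^2}{2\sigma^2}.$$

*Proof.* See Appendix C.

**Gaussian setting.** For priors with mass near zero, a fixed distortion $\alpha$ is the natural criterion. Let $J_{\rm G}(v)=I(V+V';Y\mid V)$, where $V\sim\mathcal{CN}(0,(1-v)P)$ and $V'\sim\mathcal{CN}(0,vP)$ are independent and $V+V'$ is the channel input. Let
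$$g(a)=\frac1{\mathbb E|b|^2}\min\Big\{\int|b|^2d\mu:\ \mu\le\Pi,\ |\mu|=a\Big\}.$$

**Corollary 5.** *For any regular channel, any $\Pi$, and any $\alpha\in(0,1)$, the conclusion of Theorem 1(i) holds for this $\alpha$ whenever $0<R<\min_{a\in[\alpha,1]}J_{\rm G}(g(a))/a$.*

*Proof.* See Appendix B.

For Gaussian entries, the achievability bound in [1, Thm. 2] has this form with a lower bound in place of $J_{\rm G}$. Designed matrices thus attain that bound in time $O(kL)$, and for all $k=o(p)$.

## III. Auxiliary Results

### A. Quantization and Continuity

**Lemma 6.** *Let the channel be regular.*

*(a) For every $\varepsilon>0$, there is a partition of $\mathbb R^d$ into finitely many boxes with the following property. If $\hat Y$ is the index of the box containing $Y$, and $G\to U\to Y$ is a Markov chain, then*
$$0\le I(U;Y|G)-I(U;\hat Y|G)\le\varepsilon(1+\mathbb E|U|^2).$$

*(b) Suppose that $U_m$ and $U'_m$ have bounded second moments and $U_m-U_m'\to0$ in probability. Then $I(U_m;Y_m|G_m)-I(U'_m;Y'_m|G_m)\to0$, uniformly in the side information $G_m$.*

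*(c) Suppose that independent $V_m,V_m'$ converge in law to independent $V,V'$, and that $\mathbb E|V_m+V'_m|^2$ is bounded. Then $I(V_m+V_m';Y_m|V_m)\to I(V+V';Y|V)$. For a fixed quantized output, the moment condition is not needed.*

*Proof.* See Appendix A.

### B. Poisson Approximation

Let $(j_l,b_l)_{l\ge1}$ be i.i.d., with $j_l$ uniform on $[p]$ and $b_l\sim\Pi$ independent of $j_l$. Let $N\sim{\rm Poisson}(k)$ be independent of this sequence. For $l\le k$, set $\tilde j_l=j_l$ unless $j_l\in\{\tilde j_1,\dots,\tilde j_{l-1}\}$. In that case, draw $\tilde j_l$ uniformly from the unused indices.

The vector with entry $b_l$ at $\tilde j_l$ for each $l\le k$ has the law of $\beta$, and its support contains $j_1,\dots,j_k$. For a row $x\in\mathbb C^p$, put
$$U=\sum_{l\le k}x_{\tilde j_l}b_l,\qquad U'=\sum_{l\le N}x_{j_l}b_l,\qquad\nu_x=\frac kp\sum_{j=1}^p\delta_{x_j}.$$

**Lemma 7.** *With $\kappa=\sqrt{8k/p}+k^{-1/4}$, every row satisfies $\mathbb E|U-U'|^2\le\kappa^2\,\mathbb E|U'|^2$, and*
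$$\mathbb E|U'|^2=\mathbb E|b|^2\int|z|^2d\nu_x+|\mathbb Eb|^2\Big|\int z\,d\nu_x\Big|^2. \tag{5}$$

*Proof.* See Appendix A.

### C. Submodularity and Outer Codes

The following property of multiple-access channels is standard.

**Lemma 8.** *If $X_1,\dots,X_m$ are conditionally independent given $Q$, then $J(D)=I(X_D;Y|X_{D^c},Q)$ is non-decreasing and submodular in $D\subseteq[m]$.*

*Proof.* For $l\notin D$, the chain rule and independence give $J(D\cup\{l\})-J(D)=I(X_l;Y,X_{(D\cup\{l\})^c}|Q)$. This is non-negative, and it does not increase as $D$ grows. ∎

**Lemma 9** ([19], [20]). *For every $\eta>0$, there is a $\delta\in(0,1/4)$ with the following property. For every fixed $A=2^a$ and all large $K$, there is a code with $A^K$ words in $[A]^\ell$, where $\ell\le(1+\eta)K$, whose message can be recovered from any $2\delta\ell$ symbol errors in $O(K)$ operations.*

The cited works give binary linear-time codes of any rate below one that correct a positive fraction of errors. Interleaving $a$ copies gives the alphabet $[A]$ with the same $\delta$. Intermediate lengths are obtained by joining a bounded number of equal blocks and padding.

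## IV. Proof of Theorem 1 (General Channels)

We prove two more general statements.

**Proposition 10.** *Let $\alpha\in(0,1)$, and suppose that an ensemble of power at most $P$ satisfies*
$$\inf_{\mu\le\Pi,\ |\mu|\ge\alpha}\big[I(\mu)-R|\mu|\big]>0. \tag{6}$$
*Fix $0<R_0<R$, $\varphi\in(0,1]$, and $\varepsilon>0$. Then there are matrices satisfying (1) with $n\le\varphi kL/R_0$, a partition of the columns into $O(k)$ slots, and a decoder using $O(kL)$ operations that returns at most one index per slot, such that the following holds.*

*Call an index in $\hat S$ a hit if it is the only element of $S$ in its slot. With probability tending to one, $\hat S$ contains at least $(\varphi(1-\alpha)-\varepsilon)k$ hits and at most $\varepsilon k$ other indices.*

**Proposition 11.** *If $\mathsf P_{\rm e}(\alpha)\to0$ along some sequence of decoders and matrices satisfying (1) with $n\le kL/R$, then $\Delta(R)\ge-\alpha R$.*

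### A. Proof of Proposition 10

We divide the columns into cells that each contain about $m$ non-zero entries, where $m$ is a large constant, and give each cell its own rows. A cell is then a multiple-access channel with boundedly many users.

Fix $R_0<R_1<R_2<R$ and a small $\eta\in(0,1)$, and take $\delta$ from Lemma 9. By Lemma 6(a), fix a quantizer for which (6) still holds. Write $\hat I(\mu)$ for the quantized information. The constants $m$, $B$, and $A$ below are chosen in this order and do not depend on $p$.

*Step 1: Choose the cell size.* For $m>\max_q|\nu_q|$, define the probability measures
$$\lambda_q=\nu_q/m+(1-|\nu_q|/m)\delta_0 .$$
Given amplitudes $b_1,\dots,b_{m'}$, let $X_1,\dots,X_{m'}$ be i.i.d. with law $\lambda_Q$ given $Q$. Use $\sum_lb_lX_l$ as the channel input, and set $J(D)=I(X_D;\hat Y|X_{D^c},Q)$. Call the amplitudes *good* if $m'\le2m$ and
$$J(D)>R|D|/m\quad\text{whenever }|D|\ge\alpha m. \tag{7}$$

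We claim that if $m'\sim{\rm Poisson}(m)$ and the $b_l$ are i.i.d. with law $\Pi$, then the amplitudes are good with probability tending to one as $m\to\infty$.

To see this, realize all $m$ using one i.i.d. sequence and one Poisson process. Almost surely, $m'/m\to1$ and $m^{-1}\sum_{l\le m'}\delta_{b_l}\to\Pi$ weakly. On this event, suppose that sets $D_m$ violate (7) for infinitely many $m$. Along a subsequence, $m^{-1}\sum_{l\in D_m}\delta_{b_l}$ converges weakly to some $\mu\le\Pi$ with $|\mu|\ge\alpha$. Given $Q=q$, the characteristic function of $\sum_{l\in D_m}b_lX_l$ is
$$\prod_{l\in D_m}\Big(1+\frac1m\int\big(e^{\mathrm i\operatorname{Re}(\bar\xi xb_l)}-1\big)\nu_q(dx)\Big),$$
which converges to that of $U_\mu$. Similarly, the complementary sum converges in law to $U_{\Pi-\mu}$. Lemma 6(c) gives $J(D_m)\to\hat I(\mu)$, so $\hat I(\mu)\le R|\mu|$. This contradicts (6) and proves the claim.

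Fix $m$ so that the amplitudes are good with probability at least $1-\eta^3$, and fix an integer $B\ge m/\eta^3$.

For good amplitudes, let $D_*$ minimize $J(D)-R|D|/m$. The minimum is at most zero, so (7) gives $|D_*|<\alpha m$. By Lemma 8 and minimality, every $D$ satisfies
$$J(D)-J(D\cap D_*)\ge J(D\cup D_*)-J(D_*)\ge R|D\setminus D_*|/m. \tag{8}$$

*Step 2: Construct the inner code.* Let $A=2^a$ and $n_0=\lceil m\log A/R_1\rceil$. Draw $n_0$ i.i.d. row types $\mathbf q=(q_1,\dots,q_{n_0})$. Given these, draw an independent word $\mathbf x(t,s)\sim\prod_i\lambda_{q_i}$ for each slot label $t\in[Bm]$ and symbol $s\in[A]$.

Suppose that users with good amplitudes occupy distinct slots and send the words indexed by a set $\mathcal H$ of pairs $(t,s)$. We identify users with their pairs. Among all sets $\mathcal H'$ of at most $2m$ pairs with distinct slot labels, the decoder minimizes
$$\Gamma(\mathcal H')=H_{\rm emp}(\hat{\mathbf y}\mid\mathbf x_{\mathcal H'},\mathbf q)+R_2|\mathcal H'|/m .$$
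The subscript denotes an empirical quantity computed from the $n_0$ rows. This rule does not use the amplitudes. We call the block *clean* if the output lies in $\mathcal H$ and contains $\mathcal H\setminus D_*$.

Fix $0<\zeta<\min\{R-R_2,R_2-R_1\}/(3m)$. Consider the event that, for all $D\subseteq\mathcal H$ and all sets $D'$ of at most $2m$ pairs outside $\mathcal H$,
$$\big|H_{\rm emp}(\hat{\mathbf y}|\mathbf x_{\mathcal H\setminus D},\mathbf q)-H_{\rm emp}(\hat{\mathbf y}|\mathbf x_{\mathcal H},\mathbf q)-J(D)\big|\le\zeta, \tag{9}$$
$$I_{\rm emp}(\mathbf x_{D'};\hat{\mathbf y}\mid\mathbf x_{\mathcal H\setminus D},\mathbf q)\le R_1|D'|/m+\zeta. \tag{10}$$

Its probability tends to one as $A\to\infty$, uniformly in the amplitudes and in $\mathcal H$. For (9), this is the law of large numbers on alphabets of fixed size. For (10), note that $\mathbf x_{D'}$ is independent of $(\hat{\mathbf y},\mathbf x_{\mathcal H})$ given $\mathbf q$. By the method of types [16], the left side of (10) exceeds any $y>0$ with probability at most ${\rm poly}(n_0)e^{-n_0y}$. There are at most $(BmA)^j$ sets $D'$ of size $j$, and $A\le e^{n_0R_1/m}$. A union bound therefore leaves ${\rm poly}(n_0)e^{-n_0\zeta}$.

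On this event, let $\mathcal H'$ be a minimizer, and put $D=\mathcal H\setminus\mathcal H'$ and $D'=\mathcal H'\setminus\mathcal H$. Then
$$\Gamma(\mathcal H')-\Gamma(\mathcal H)\ge J(D)-\frac{R_2|D|}m+\frac{(R_2-R_1)|D'|}m-2\zeta,$$
$$\Gamma(\mathcal H\setminus(D\cap D_*))-\Gamma(\mathcal H)\le J(D\cap D_*)-\frac{R_2|D\cap D_*|}m+\zeta .$$
Since $\mathcal H'$ is a minimizer, these inequalities and (8) give
$$(R-R_2)|D\setminus D_*|+(R_2-R_1)|D'|\le3m\zeta .$$
By the choice of $\zeta$, both sets on the left are empty, so the block is clean.

Fix $A$ so that a block fails to be clean with probability at most $\delta\eta^3$, and so that $n_0\le(1+\eta)m\log A/R_1$.

*Step 3: Assemble the matrix and the decoder.* Partition $[p]$ into $Bm\lceil k/m\rceil$ intervals whose lengths differ by at most one. These are the slots. Group them into cells of $Bm$ slots. We use the first $c=\lceil\varphi k/m\rceil$ cells and set all other columns to zero.

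Label the columns within each slot by distinct words of the outer code in Lemma 9. A slot has at most $e^L$ columns, so we may take $\ell\log A\le(1+2\eta)L$ for large $p$.

Draw $\ell$ independent inner codes, and call this collection the *table*. Each used cell receives $\ell$ blocks of $n_0$ rows, which vanish outside that cell. In block $e$, a column in slot $t$ with outer word $(s_1,\dots,s_\ell)$ carries the word $\mathbf x(t,s_e)$ of the $e$-th inner code. The total number of rows is
$$c\ell n_0\le(1+O(\eta))\,\varphi kL/R_1. \tag{11}$$

The decoder first applies the inner rule to every block. It *declares* a slot if that slot appears in at least $(1-\delta)\ell$ of the outputs for its cell. For each declared slot, it fills in the missing symbols arbitrarily and applies the outer decoder. A cell returns at most $2m/(1-\delta)\le4m$ indices. Each inner block takes bounded time, so the total time is $O(c\ell)=O(kL)$.

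Call a cell *successful* if its amplitudes are good, no slot in it contains two non-zero entries, and at least $(1-\delta)\ell$ of its blocks are clean. In such a cell, every declared slot appears in a clean block and is therefore occupied. Its symbols are correct in at least $(1-2\delta)\ell$ positions, so it yields a hit. Every user outside $D_*$ is declared. A successful cell with $m'$ users thus returns only hits, and at least $m'-\alpha m$ of them.

*Step 4: Fix the table.* To analyze errors, we temporarily let each column be active independently with probability $k/p$. The number of users in a cell then converges to ${\rm Poisson}(m)$.

Let $F$ be the probability that a cell is unsuccessful given the table, averaged over the used cells. Bad amplitudes have probability at most $\eta^3+o(1)$. A collision in a slot has probability at most $m/B+o(1)$. By Markov's inequality, too many unclean blocks contribute at most $\eta^3$. Hence $\mathbb EF\le4\eta^3$ for large $p$.

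We compute the power in the original model, using Lemma 7. Consider a row $x$ of type $q$. Averaged over the table, $\int|z|^2d\nu_x$ and $\int z\,d\nu_x$ converge to the corresponding integrals against $\nu_q$. The second integral is a sum of $Bm$ independent slot contributions, each with variance at most $(1+o(1))B^{-2}m^{-1}\int|z|^2d\nu_q$. By (5), the expected power is at most $(1+1/B+o(1))P\le(1+\eta)P$.

Since $\eta/2+1/(1+\eta)<1$, Markov's inequality gives a table with $F\le8\eta^2$ and power at most $(1+\eta)^2P$. Fix this table, and append zero rows to restore (1). For small $\eta$, (11) gives $n\le\varphi kL/R_0$.

*Step 5: Count the errors.* We have $\mathbb E(m')^2\le4m^2$. By the Cauchy–Schwarz inequality, unsuccessful cells contain on average at most $2m\sqrt F\le6\eta m$ users per used cell. Successful cells therefore provide on average at least $(1-\alpha-7\eta)m$ hits per used cell.

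The cells are independent and their outputs have bounded size. By Hoeffding's inequality, with probability $1-e^{-\Omega(k)}$ there are at least $\varphi(1-\alpha-8\eta)k$ hits and at most $9\eta^2c$ unsuccessful cells. The unsuccessful cells return $O(\eta^2k)$ indices.

Conditioning on $|S|=k$ recovers the original model. This event has probability $\Omega(k^{-1/2})$, so the same bounds hold there with probability tending to one. Taking $\eta$ small completes the proof. ∎

### B. Proof of Proposition 11

*Step 1: Choose the side information.* Generate $\beta$ as in Section III-B. Fix $\mu\le\Pi$, and independently *mark* each $l\ge1$ with probability $(d\mu/d\Pi)(b_l)$.

Let $G$ consist of $N$, all of the marks, and the pairs $(j_l,b_l)$ for all unmarked $l$. Let $T$ be the list of indices $j_l$ for marked $l\le k$.

Given $G$, the entries of $T$ are i.i.d. uniform on $[p]$, and all of them lie in $S$. Hence $H(T|G)=k|\mu|\log p$ and $H(T|G,S)\le k|\mu|\log k$. It follows that
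$$I(T;Y^n|G)\ge k|\mu|L-H(S|\hat S). \tag{12}$$

*Step 2: Apply Fano's inequality.* When decoding succeeds, $|\hat S|\le2k$. Given $\hat S$, there are then at most $2^{2k}$ possibilities for $S\cap\hat S$ and at most $\sum_{j\le\alpha k}\binom pj$ for $S\setminus\hat S$. Therefore
$$H(S|\hat S)\le(\alpha+\mathsf P_{\rm e}(\alpha))kL+O(k)=(\alpha+o(1))kL. \tag{13}$$

*Step 3: Reduce to an ensemble.* Let $Q$ be uniform on $[n]$, and let $\nu_i$ be the measure $\nu_x$ of row $i$. This defines an ensemble that does not depend on $\mu$. By Lemma 7, its power is at most $P/(1-\kappa)^2$, and $\mathbb E|U_Q-U_Q'|^2\to0$.

Since the channel is memoryless, Lemma 6(b) gives
$$\frac1nI(T;Y^n|G)\le I(U_Q;Y_Q|G,Q)=I(U_Q';Y'_Q|G,Q)+o(1), \tag{14}$$
uniformly in $\mu$.

By Poisson thinning, the marked and unmarked parts of $U'_Q$ have the joint law of $U_\mu$ and $U_{\Pi-\mu}$ given $Q$. The unmarked part is a function of $(G,Q)$. Further side information can only reduce the mutual information between a channel's input and its output. The last mutual information in (14) is therefore at most $I(\mu)$.

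*Step 4: Combine.* Using (12)–(14), $n\le kL/R$, and $I(\mu)\ge0$, we obtain $I(\mu)\ge R(|\mu|-\alpha)-o(1)$ uniformly in $\mu$. Mixing the ensemble with the zero measure, with weight $1-(1-\kappa)^2$, brings its power down to $P$ and multiplies $I(\mu)$ by $1-o(1)$. Hence $\Delta(R)\ge-\alpha R$. ∎

### C. Proof of Theorem 1

Condition (6) can be met for every $R<C$ and every $\alpha\in(0,1)$. Indeed, choose $R<R'<C$ and an ensemble with $I(\mu)\ge R'|\mu|-(R'-R)\alpha/2$ for all $\mu$. Part (i) now follows from Proposition 10, applied with a slightly larger rate, distortion $\alpha/2$, $\varphi=1$, and $\varepsilon=\alpha/2$.

If $R>C$, then $\Delta(R)<0$. Part (ii) follows from Proposition 11, applied along subsequences with any $0<\alpha<\min\{1,-\Delta(R)/R\}$. ∎

## V. Proof of Theorem 2 (Exact Recovery)

Fix $R<R'<C$ and a small constant $\rho\in(0,1)$. We add two groups of rows to the matrix of Proposition 10. The first estimates the amplitudes. The second uses these estimates to test intervals of columns for non-zero entries. Both groups are random and are fixed at the end.

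*Step 1: Estimate the signal up to a global phase.* Apply Proposition 10 with $R_0=R'$, $\varphi=1$, and $\alpha=\varepsilon\le\rho^2/(20b_{\max}^2)$. Let $s_t$ be the sum of the entries of $\beta$ in slot $t$.

Let $V=k^{-1/2}\sum_jg_j\beta_j$, where the $g_j$ are i.i.d. $\mathcal{CN}(0,1)$, and let $\Lambda=L^{1/4}$. Add rows that measure
$$Y_0=\Lambda^2|V|^2+Z_0,\qquad Y_{t,e}=\Lambda^2|V+\mathrm i^es_t|^2+Z_{t,e},\qquad e=0,1,2,3.$$
These are $O(k)$ rows with total expected energy $O(k\sqrt L)$. They satisfy
$$\sum_e\mathrm i^{-e}Y_{t,e}=4\Lambda^2\bar Vs_t+\sum_e\mathrm i^{-e}Z_{t,e}.$$

Given $\beta$, the variable $V$ is complex Gaussian with variance in $[b_{\min}^2,b_{\max}^2]$. Hence $1/|V|$ is bounded in probability, and $Y_0/(\Lambda^2|V|^2)\to1$ in probability. Set
$$\hat s_t=\frac{\sum_e\mathrm i^{-e}Y_{t,e}}{4\Lambda\sqrt{|Y_0|}},\qquad\omega=\frac{\bar V}{|V|}.$$
Both $\sum_t|s_t|^2$ and $\sum_{t,e}Z_{t,e}^2$ have mean $O(k)$. Thus $k^{-1}\sum_t|\hat s_t-\omega s_t|^2\to0$ in probability.

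For $j\in\hat S$ in slot $t$, let $\hat\beta_j$ be the projection of $\hat s_t$ onto the disc of radius $b_{\max}$. Set $\hat\beta_j=0$ for $j\notin\hat S$. For a hit, $s_t=\beta_j$. At most $3\varepsilon k$ indices of $S\cup\hat S$ are not hits, and each contributes at most $4b_{\max}^2$ to the squared error. With probability tending to one,
$$\|\hat\beta-\omega\beta\|_2^2\le\rho^2k. \tag{15}$$

*Step 2: Design the interval tests.* Put $\gamma'=\min\{\gamma,1-\theta\}/2$ and $\Xi=\lceil p^{\gamma'}\rceil$. At level one, partition $[p]$ into $k\Xi$ nearly equal intervals. Obtain each subsequent level by splitting every interval into at most $\Xi$ nearly equal parts. After a bounded number of levels, all intervals are singletons.

The expected number of pairs of elements of $S$ that share a level-one interval is $O(k/\Xi)$. With probability tending to one, $S$ therefore meets at least $k/2$ intervals at every level. Condition on $(\beta,\hat\beta,\omega)$, and assume this event and (15).

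For each level, perform $K=\lceil16\log p\rceil$ independent rounds of $w=\lceil\rho k\rceil$ rows. In a round, assign each interval to a uniformly random row. Column $j$ has the entry $\rho^{1/8}g_j$ in the row of its interval and zero in the other rows. The $g_j\sim\mathcal{CN}(0,1)$ are drawn afresh in each round.

To test an interval $E$, let $E'$ be the union of the other intervals assigned to its row. Write
$$v=\sum_{j\in E}g_j\omega\beta_j,\qquad u=\sum_{j\in E'}g_j\omega\beta_j,\qquad\hat u=\sum_{j\in E'}g_j\hat\beta_j .$$
The observation in this row is $Y=\rho^{1/4}|u+v|^2+Z$, and the decoder can compute $\hat u$. The round votes that $E$ meets $S$ if
$$\big|\rho^{-1/4}Y-|\hat u|^2\big|>\tau:=\frac{b_{\min}^2}{4000\sqrt\rho}.$$

*Step 3: Bound the probability of a wrong vote.* Write
$$\rho^{-1/4}Y-|\hat u|^2=\big(|u+v|^2-|u|^2\big)+\xi,\qquad\xi=|u|^2-|\hat u|^2+\rho^{-1/4}Z .$$
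We have $\mathbb E|u|^2\le b_{\max}^2/\rho$, and (15) gives $\mathbb E|u-\hat u|^2\le\rho$. By the Cauchy–Schwarz inequality,
$$\mathbb E|\xi|\le2b_{\max}+1+\rho^{-1/4}\,\mathbb E|Z|.$$
Since $\tau$ has order $\rho^{-1/2}$, Markov's inequality gives $\mathbb P[|\xi|>\tau]\le0.05$ for small $\rho$. If $E$ misses $S$, then $v=0$, and this bounds the probability of a wrong vote.

Now suppose that $E$ meets $S$. For small $\rho$ and large $k$, we have the following three bounds.

1. The number of other occupied intervals in the row is binomial with mean at least $1/(3\rho)$. By Chebyshev's inequality, it is at least $1/(4\rho)$ with probability at least $0.95$.
2. Given such an assignment, $u$ is complex Gaussian with variance at least $b_{\min}^2/(4\rho)$. Hence $|u|\ge b_{\min}/(10\sqrt\rho)$ with probability at least $0.95$.
3. The variable $v$ is independent of $u$, and is complex Gaussian with variance $s^2\ge b_{\min}^2$. Given $u$, the density of $|u+v|$ is at most $4/s$. Hence $\big||u+v|-|u|\big|\ge b_{\min}/160$ with probability at least $0.95$.

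For the density bound in item 3, split the plane according to which coordinate is larger in modulus. On each part, the modulus changes at rate at least $1/\sqrt2$ in that coordinate, and the coordinate has density at most $1/(\sqrt\pi s)$. The resulting bound is $4\sqrt2/(\sqrt\pi s)\le4/s$.

When all three events occur,
$$\big||u+v|^2-|u|^2\big|\ge|u|\cdot\big||u+v|-|u|\big|\ge\frac{b_{\min}^2}{1600\sqrt\rho}>2\tau .$$
A vote is therefore wrong with probability at most $1/4$ in either case. By Hoeffding's inequality, the majority of the $K$ votes is wrong with probability at most $e^{-K/8}\le p^{-2}$. There are $O(p)$ intervals, so all majorities are correct with probability tending to one.

*Step 4: Decode and count the resources.* Test all level-one intervals. At each later level, test the children of the accepted intervals, and stop if more than $k$ intervals are accepted at any level. When all majorities are correct, the accepted singletons are exactly $S$.

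The sums of $g_j\hat\beta_j$ over rows and over intervals can be precomputed from the $O(k)$ non-zero entries of $\hat\beta$. Each test then takes $O(K)$ operations. The total time is $O(k\Xi\log p)=O(kp^\gamma)$.

The tests use $O(\rho k\log p)$ rows and expected energy $O(\rho^{1/4}k\log p)$, with implied constants that do not depend on $\rho$. Since $\log p\le L/(1-\theta)$, taking $\rho$ small makes the added rows and the added expected energy an arbitrarily small multiple of $kL$.

By Markov's inequality, some realization of the added rows has vanishing error probability and at most twice the expected energy. The original rows number at most $kL/R'$ and have energy at most $PkL/R'$. Padding with zero rows to $n=\lfloor kL/R\rfloor$ therefore gives (1). ∎

## VI. Conclusion

When the matrix may be designed, support recovery has a capacity given by (3), and sublinear-time decoding attains it. In phase retrieval, the same capacity governs exact recovery under the conditions of Theorem 2. For Gaussian noise and equal entries, both Gaussian matrices and non-adaptivity carry a strict cost at every SNR.

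Several questions remain: (i) the optimal constant at a fixed distortion when the magnitudes are unequal, for which Propositions 10 and 11 need not agree; (ii) exact recovery when $k=p^{1-o(1)}$; (iii) running times that are polynomial in the inverse gap to capacity; and (iv) the optimal constant under physical restrictions on the matrix, such as masked Fourier measurements.

## Appendix A: Proofs of Lemmas 6 and 7

*Proof of Lemma 6.* Take nested finite partitions into boxes that generate the Borel sets, and use hats for quantized laws. The continuous functions $\mathsf D(\hat W_u\|\hat M)$ increase to $\mathsf D(W_u\|M)$ as the partition is refined. By Dini's theorem, the convergence is uniform on discs. Outside a large disc, $\mathsf D(W_u\|M)\le\varepsilon|u|^2$. Some partition therefore satisfies
$$\mathsf D(W_u\|M)-\mathsf D(\hat W_u\|\hat M)\le\varepsilon(1+|u|^2)\quad\text{for all }u .$$
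Part (a) follows from the identity
$$I(U;Y|G)=\mathbb E\,\mathsf D(W_U\|M)-\mathbb E\,\mathsf D(\mathbb E[W_U|G]\,\|\,M),$$
its quantized version, and the data processing inequality.

By (a), it suffices to prove (b) for a fixed quantizer. In that case,
$$I(U;\hat Y|G)=\mathbb EH(\mathbb E[\hat W_U|G])-\mathbb EH(\hat W_U).$$
Tightness and continuity give $\mathbb E\|\hat W_{U_m}-\hat W_{U'_m}\|_1\to0$. Conditional expectation does not increase this distance, and entropy is uniformly continuous on a finite simplex. This proves (b), using only tightness in the quantized case.

For (c), realize $V_m\to V$ and $V'_m\to V'$ almost surely on two independent probability spaces. Then apply (b), with the outcome in the first space as the side information. ∎

*Proof of Lemma 7.* Equation (5) is the second moment of a compound Poisson variable. Write $m_1=p^{-1}\sum_jx_j$, $m_2=p^{-1}\sum_j|x_j|^2$, and $s=\mathbb E|b|^2$. Then $\mathbb E|U'|^2=ksm_2+k^2|m_1\mathbb Eb|^2$.

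Let $U''=\sum_{l\le k}x_{j_l}b_l$. Up to sign, $U''-U'$ is a sum of $|N-k|$ i.i.d. terms. Hence
$$\mathbb E|U''-U'|^2\le\sqrt k\,sm_2+k|m_1\mathbb Eb|^2\le k^{-1/2}\,\mathbb E|U'|^2 .$$

Next, $U-U''=\sum_jx_jc_j$, where $c=\sum_{l\le k}b_l(e_{\tilde j_l}-e_{j_l})$ and $e_j$ is the $j$-th unit vector. The coordinates of $c$ are exchangeable and sum to zero. Thus $\mathbb E\,c_j\bar c_{j'}=-\mathbb E|c_1|^2/(p-1)$ for $j\ne j'$, which gives
$$\mathbb E|U-U''|^2\le2m_2\,\mathbb E\|c\|_2^2 .$$

Only indices $l$ with $\tilde j_l\ne j_l$ contribute to $c$, and their expected number is at most $k^2/(2p)$. The expected number of ordered pairs $l\ne l'$ with $j_l=j_{l'}$ is at most $k^2/p$. Bounding the two halves of $c$ separately gives
$$\mathbb E\|c\|_2^2\le2s\Big(\frac{k^2}{2p}+\frac{3k^2}{2p}\Big)=\frac{4sk^2}p .$$
Hence $\mathbb E|U-U''|^2\le(8k/p)\,\mathbb E|U'|^2$. The triangle inequality completes the proof. ∎

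## Appendix B: Proofs of Corollaries 3 and 5

*Proof of Corollary 3.* Denote the right side of (4) by $C_*$. In any ensemble, the conditional laws of $U$ are compound Poisson and invariant under $r$-th roots of unity. Hence $I(\Pi)\le C_*$, and taking $\mu=\Pi$ in (3) gives $C\le C_*$. Proposition 11, applied at rate $R/(1-\alpha)$, likewise gives the stated impossibility result for $R>C_*$.

Conversely, consider an invariant infinitely divisible $U$ with finite second moment. Its $t$-th convolution root $\xi_t$ is also invariant. The compound Poisson law with intensity $t\cdot{\rm law}(\xi_t)$ converges to the law of $U$, and has second moment $\operatorname{Var}U+(1+1/t)|\mathbb EU|^2$. We may further approximate $\xi_t$ in mean square by an invariant variable with finitely many values.

Do this for each value of $Q$, and mix in the zero measure to restore the power constraint. By Lemma 6(c), we obtain ensembles with invariant measures $\nu_q$ and with $I(\Pi)$ arbitrarily close to $C_*$.

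In such an ensemble, $I(\mu)$ depends only on $|\mu|$. Split $U$ into $t$ conditionally i.i.d. parts. Symmetry and Lemma 8 give $I(\mu)\ge|\mu|I(\Pi)$ when $|\mu|$ is a multiple of $1/t$. Monotonicity extends this to all $\mu$, so $C\ge C_*$.

For achievability at distortion $\alpha$, apply Proposition 10 with $\varphi$ slightly above $1-\alpha$, a rate close to $C$, and sufficiently small distortion parameters. ∎

*Proof of Corollary 5.* The function $g$ is continuous. The function $J_{\rm G}$ is continuous and non-decreasing by Lemmas 6 and 8. Choose $\alpha'<\alpha$ and $R'>R$ such that $J_{\rm G}(g(a))>R'a$ on $[\alpha',1]$. Consider the ensembles with a single measure
$$\nu^{(t)}=\frac t4\sum_{e=0}^3\delta_{\mathrm i^e\sqrt{P/(t\,\mathbb E|b|^2)}},$$
each of which has power $P$.

Take any measures $\mu_t\le\Pi$ with $|\mu_t|\ge\alpha'$. Along a subsequence, they converge weakly to some $\mu\le\Pi$. Their second moments also converge, since they are dominated by $\Pi$. Put $v=\int|b|^2d\mu/\mathbb E|b|^2$, so that $v\ge g(|\mu|)$.

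Expanding the characteristic functions shows that $U_{\mu_t}$ and $U_{\Pi-\mu_t}$ converge in law to $\mathcal{CN}(0,vP)$ and $\mathcal{CN}(0,(1-v)P)$. By Lemma 6(c), $I(\mu_t)\to J_{\rm G}(v)>R'|\mu|$. Hence (6) holds with parameters $(R',\alpha')$ for all large $t$, and Proposition 10 applies. ∎

## Appendix C: Proof of Theorem 4

**Gaussian matrices.** Since $|b|=1$, each $U_i$ has law $\mathcal{CN}(0,P)$. Thus $I(S;Y^n|X)\le nC_{\rm G}$. On the other hand, (13) gives $I(S;Y^n|X)\ge(1-\alpha-o(1))kL$.

**Two adaptive rounds.** We isolate the non-zero entries and then locate each one with a channel code, as in adaptive group testing [21]. Divide the columns into $Bk$ nearly equal slots, with $B=\lceil L^{1/4}\rceil$. In the first round, measure the sum of each slot with gain $L^{1/4}$. This uses $o(kL)$ rows and $o(kL)$ energy.

Retain the slots whose observation exceeds $\sqrt L/2$, up to a maximum of $(1+\eta)k$ slots, where $\eta>0$ is small. With probability tending to one, all but $o(k)$ elements of $S$ are alone in a retained slot, and only $o(k)$ other slots are retained.

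Fix $R<R'<C_{\rm Sh}$. In the second round, give each retained slot its own $\lceil L/R'\rceil$ rows. Its columns are the entrywise square roots of distinct codewords for the intensity channel. We use a code with vanishing maximal error probability in which every codeword has average intensity at most $P$. Each isolated entry is then found with probability tending to one.

A slot with $j$ entries uses at most $j^2$ times the energy allowed for one entry. The expected sum of $j^2$ over slots with $j\ge2$ is $O(k/B)=o(k)$. Taking $\eta$ small and padding with zero rows proves (i).

**The inequality $C_{\rm G}<C$.** Write $\mathsf d(\cdot\|\cdot)$ for binary relative entropy. Let $N\sim{\rm Poisson}(\varepsilon)$, let the $\zeta_l$ be i.i.d. uniform on the unit circle, and consider
$$U=V+\sqrt a\sum_{l\le N}\zeta_l,\qquad V\sim\mathcal{CN}(0,P-\varepsilon a),$$
with all variables independent. This law is infinitely divisible and rotation invariant, and has power $P$. Conditioning on whether $N=0$ gives, for every threshold $y$,
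$$I(U;Y)\ge I(\mathbf 1\{N\ge1\};\mathbf 1\{Y>y\})+e^{-\varepsilon}C_{\rm G}(P-\varepsilon a).$$
Let $p_0$ and $p_1$ be the limits as $\varepsilon\to0$ of $\mathbb P[Y>y]$ given $N=0$ and given $N\ge1$. Then
$$\liminf_{\varepsilon\to0}\frac{I(U;Y)-C_{\rm G}(P)}\varepsilon\ge\mathsf d(p_1\|p_0)-C_{\rm G}(P)-aC_{\rm G}'(P). \tag{16}$$

With $E$ a unit exponential variable, $C_{\rm G}(P)=\log P+h(E+Z/P)-h(Z)$. By de Bruijn's identity, the middle term has a strictly negative derivative in $P$. Hence $C_{\rm G}'(P)<(1-\eta)/P$ for some $\eta\in(0,1)$.

Set $y=(1-\eta)a$ and let $a\to\infty$. Then $p_1\to1$ and $p_0\le\mathbb Ee^{(Z-y)/P}$, so $\mathsf d(p_1\|p_0)\ge(1-\eta-o(1))a/P$. The right side of (16) is positive for large $a$. By (4), $C>C_{\rm G}$.

**The inequality $C<C_{\rm Sh}$.** The function $C_{\rm Sh}(P)$ is concave and increasing, and grows logarithmically [22]. Let $\lambda>0$ be a supporting slope at $P$. Then
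$$F(U):=I(U;Y)-\lambda\,\mathbb E|U|^2\le c:=C_{\rm Sh}(P)-\lambda P\quad\text{for every input }U .$$

Suppose that $C=C_{\rm Sh}$. Taking the best component of each mixture in (4) gives infinitely divisible $U_m$ with $F(U_m)\to c$. Logarithmic growth forces their second moments to be bounded. A subsequence therefore converges in law to an infinitely divisible $U$. Lemma 6(c) and Fatou's lemma give $F(U)=c$.

Let $T=|U|^2$, let $f$ be the density of $T+Z$, and put $\psi(t)=-\mathbb E\log f(t+Z)$. The density $f$ is bounded and $|\log f(y)|=O(1+y^2)$. Hence $\psi$ is real analytic on $\mathbb R$ and bounded below.

We now use the usual optimality conditions and analyticity argument [23]. Perturbing the law of $T$ toward a point mass at $t$ gives
$$\psi(t)\le c+h(Z)+\lambda t\quad\text{for all }t\ge0. \tag{17}$$
The two sides have the same mean under the law of $T$, so equality holds on its support.

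Let $f_Z$ be the noise density. Since $f(t+z)\ge\mathbb P[|T-t|\le1]\,f_Z(|z|+1)$, we have $\psi(t)\le-\log\mathbb P[|T-t|\le1]+O(1)$. For $t$ in the support, equality in (17) gives $\mathbb P[|T-t|\le1]=O(e^{-\lambda t})$. Therefore $\mathbb Ee^{\lambda|U|^2/2}<\infty$.

An infinitely divisible law with a non-zero Lévy measure has $\mathbb E\exp(a|U|\log|U|)=\infty$ for large $a$ [24, Thm. 26.1]. Hence $U$ is Gaussian, possibly degenerate.

If $U$ is constant, then $\psi$ is quadratic and (17) fails for large $t$. Otherwise, the support of $T$ contains an interval. By analyticity, equality then holds in (17) for all real $t$, which is impossible as $t\to-\infty$ because $\psi$ is bounded below. This proves (ii).

**Asymptotics.** It is known that $C_{\rm Sh}=\log P+1-h(Z)+o(1)$ as $P\to\infty$ [22], and that $C_{\rm Sh}=(1+o(1))(P/\sigma)\sqrt{\frac12\log(1/P)}$ as $P\to0$ [25].

The high-SNR claim follows from $C_{\rm G}\ge h(PE)-h(Z)=\log P+1-h(Z)$. The maximum entropy bound gives $C_{\rm G}\le\frac12\log(1+P^2/\sigma^2)\le P^2/(2\sigma^2)$.

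For the lower bound on $C$ at low SNR, fix $\eta>0$ and put $y_0=\sigma\sqrt{2\log(1/P)}$. Use the input $\sqrt a\sum_{l\le N}\zeta_l$, with $a=(1+2\eta)y_0$ and $\varepsilon=P/a$.

The event $Y>(1+\eta)y_0$ has probability $1-o(1)$ given $N\ge1$. Given $N=0$, its probability is at most $P^{(1+\eta)^2}\le\varepsilon$ for small $P$. Its overall probability is therefore at most $2\varepsilon$, and
$$I(U;Y)\ge(1-o(1))\,\varepsilon\log\frac1\varepsilon=\frac{1-o(1)}{1+2\eta}\cdot\frac P\sigma\sqrt{\tfrac12\log\tfrac1P}.$$
Letting $\eta\to0$ proves (iii). ∎
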